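\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The cubic random matrix model, uniformly in the genus]
{Asymptotics of the topological expansion in the cubic random matrix model, uniformly in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The coefficients of the topological expansion in the cubic random matrix model count $3$-valent ribbon graphs of genus $g$ with $2n$ vertices. Bleher and Dea\~no found their asymptotic behavior for fixed $g$, and Budzinski and Louf determined them for all $g$ up to a factor $e^{o(n)}$. We determine them up to a factor $1+o(1)$, uniformly in the whole range $2\le g\le (n+1)/2$. For $g$ proportional to $n$ the relative error is $\mathcal O(1/n)$, and the formula has the form conjectured by Elvey Price, Fang, Louf and Wallner. We deduce that the fixed genus formula remains valid exactly when $g=o(n^{1/3})$, and we find the large genus asymptotics of the free energy at every subcritical coupling.
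\end{abstract}

\keywords{Random matrices, topological expansion, triangulations, large genus asymptotics, Goulden--Jackson recurrence, renewal equation.}

\maketitle

\section{Introduction and statement of the main results}

In \cite{BD}, Bleher and Dea\~no gave a rigorous treatment of the cubic random matrix model of Br\'ezin, Itzykson, Parisi and Zuber \cite{BIPZ}. They found the asymptotic behavior of the coefficients of its topological expansion when the genus is fixed and the number of vertices grows. The purpose of this paper is to remove the restriction on the genus.

The partition function of the model is
\[
Z_N(u)=\int_{\mathcal C}\ldots\int_{\mathcal C}\prod_{j<k}(\lambda_j-\lambda_k)^2
\prod_{j=1}^N e^{-N(\lambda_j^2/2-u\lambda_j^3)}\,d\lambda_1\ldots d\lambda_N,
\]
where $\mathcal C$ consists of the rays $\arg\lambda=\pi$ and $\arg\lambda=\pi/5$. By \cite[Theorem 1.1]{BD}, for $0\le u<u_c=3^{1/4}/18$,
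\begin{equation}\label{top}
\frac1{N^2}\ln\frac{Z_N(u)}{Z_N(0)}\sim\sum_{g=0}^\infty\frac{F^{(2g)}(u)}{N^{2g}},
\qquad F^{(2g)}(u)=\sum_{n=1}^\infty \frac{f^{(2g)}_{2n}u^{2n}}{(2n)!}.
\end{equation}
Here $f^{(2g)}_{2n}$ is the number of pairings of the $6n$ half-edges of $2n$ labeled $3$-valent vertices that produce a connected ribbon graph of genus $g$. Such a graph has
\[
v=n+2-2g
\]
faces, so that $g\le (n+1)/2$. Exact formulae for $g=0,1$ are given in \cite{BD}. For each fixed $g\ge2$, \cite[Theorem 1.4]{BD} states that
\begin{equation}\label{fixed}
\frac{f^{(2g)}_{2n}}{(2n)!}=\frac{K_{2g}\,n^{\frac{5g-7}2}}{u_c^{2n}}\left(1+\mathcal O_g(n^{-1/2})\right),
\qquad K_{2g}=\frac{6\cdot3^{1/4}C_{2g}}{\Ga\left(\frac{5g-1}2\right)u_c^g}>0,
\end{equation}
where $C_0=-2^{-1/2}3^{-7/4}$ and the $C_{2g}$ satisfy the Painlev\'e I recursion
\[
2^{3/2}3^{5/4}C_{2g}=\frac{(5g-6)(5g-4)}{48}\,C_{2g-2}+54\sum_{m=1}^{g-1}C_{2m}C_{2g-2m}.
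\]

Our results are expressed through the following functions of $y\in(0,1)$, in which $\De=3-3y^2+2y^4$:
\begin{equation}\label{functions}
\begin{aligned}
\xi&=\frac{2y(3-2y^2)}{3(1-y^2)},& L&=\ln\frac{1+y}{1-y},& A&=\xi-L,\\
z&=\frac{3\sqrt3\,(1-y^2)}{(3-2y^2)^{3/2}},\quad& B&=\frac{y(3-2y^2)^{3/2}}{\sqrt{(1-y^2)\De}},\quad& S&=L-\frac{2y(3-2y^2)}{\De}.
\end{aligned}
\end{equation}
We will see that $S>0$, that $z$ decreases from $1$ to $0$, and that $A/\xi$ increases from $0$ to $1$. Given $2\le g\le(n+1)/2$, define $y$ and $r$ by
\begin{equation}\label{saddle}
\frac A\xi=\frac{2g-2}{n},\qquad r=\frac n\xi,
\end{equation}
and set
\begin{equation}\label{Omega}
\Omega(n,g)=\frac{B}{(3\pi)^{3/2}\,n^2\,\Ga^*(r)}\sqrt{\frac{r}{2S}}\;\Big(\frac re\Big)^{2g-2}\frac1{(u_c^2z)^n},
\qquad \Ga^*(x)=\frac{\Ga(x)}{\sqrt{2\pi}\,x^{x-1/2}e^{-x}}.
\end{equation}
Recall that $\Ga^*(x)>1$ for $x>0$, and that $\Ga^*(x)=1+\frac1{12x}+\mathcal O(x^{-2})$ as $x\to\infty$.

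\begin{theorem}\label{Th1}
For all $n$ and $g$ with $2\le g\le (n+1)/2$,
\begin{equation}\label{main}
\frac{f^{(2g)}_{2n}}{(2n)!}=\Omega(n,g)\left(1+\mathcal O\Big(\frac1g+\frac1v\Big)\right),
\end{equation}
where the implied constant is absolute.
\end{theorem}

Two more factors account for bounded $g$ and for bounded $v$, and they give one formula for the whole range.

\begin{theorem}\label{Th2}
As $n\to\infty$, uniformly in $2\le g\le(n+1)/2$,
\begin{equation}\label{uniform}
\frac{f^{(2g)}_{2n}}{(2n)!}=\frac{\varpi_g}{\Ga^*(v)}\,\Omega(n,g)\,(1+o(1)),
\end{equation}
where
\[
\varpi_g=8\sqrt{3\pi^3(g-1)}\left(\frac{240(g-1)}e\right)^{\frac{g-1}2}K_{2g}=1+\mathcal O(g^{-1}).
\]
\end{theorem}

The factor $\Ga^*(v)$ shows that the order $1/\min(g,v)$ of the error in \eqref{main} cannot be improved.

By duality, the number of rooted triangulations of genus $g$ with $2n$ triangles, with loops and multiple edges allowed, is
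\begin{equation}\label{tau}
\tau(n,g)=\frac{6n\,f^{(2g)}_{2n}}{9^n\,(2n)!}.
\end{equation}

\begin{corollary}\label{Cor}
Uniformly for $g/n$ in compact subsets of $(0,1/2)$,
\begin{equation}\label{bulk}
\tau(n,g)=\frac{1}{4(3\pi)^{3/2}}\,n^{2g-5/2}\,e^{n\mathsf f(g/n)}J(g/n)\left(1+\mathcal O(n^{-1})\right),
\end{equation}
where $\mathsf f(\theta)=\ln(12\sqrt3/z)-2\theta\ln(e\xi)$ and $J(\theta)=12B\sqrt{2\xi^3/S}$, with $y$ defined by $A/\xi=2\theta$.
\end{corollary}

The next theorem shows that the leading term in \eqref{fixed} is correct if and only if $g=o(n^{1/3})$.

\begin{theorem}\label{Th3}
Suppose that $n\to\infty$, $2\le g\le(n+1)/2$ and $g/n^{1/3}\to t\in[0,\infty]$. Then
\[
\frac{f^{(2g)}_{2n}\,u_c^{2n}}{(2n)!\,K_{2g}\,n^{\frac{5g-7}2}}\longrightarrow\exp\Big(-\frac{5\sqrt{15}}{63}\,t^{3/2}\Big).
\]
\end{theorem}

Finally, we find the exact rate at which the expansion \eqref{top} diverges.

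\begin{theorem}\label{Th4}
Let $0<u<u_c$, and define $y$ by $z=u^2/u_c^2$. Then, as $g\to\infty$,
\begin{equation}\label{instanton}
F^{(2g)}(u)=\frac{1-y^2}{2(2\pi)^{3/2}\,y^{5/2}}\;\frac{\Ga\left(2g-\frac52\right)}{A^{2g-5/2}}\left(1+\mathcal O(g^{-1})\right),
\end{equation}
uniformly for $u$ in compact subsets of $(0,u_c)$.
\end{theorem}

For the proofs we give each face a complex weight $x$, which plays the role of the matrix size, and we sum over the genus. The resulting sequence satisfies the quadratic recurrence of Goulden and Jackson \cite{GJ}, which we analyze in four steps:
\begin{itemize}
\item We bound the nonplanar part of the sequence by means of a quadratic inequality. This lets us treat the recurrence as a linear one with a long memory.
\item For large $x$ near the positive axis we divide by an explicit approximate solution. A renewal equation shows that the quotient converges as $n\to\infty$, at a rate that is uniform in $x$.
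\item We evaluate the limit by analytic continuation from $0<x<1$, where it follows from a theorem of Chmutov and Pittel \cite{CP}.
\item We recover the individual genera by the saddle point method in $x$.
\end{itemize}

Let us compare these results with earlier work. Fixed genus asymptotics for triangulations go back to Gao \cite{Gao}, and the structure of $F^{(2g)}$ for fixed $g$ was recently refined in \cite{GXYZ}. The large $N$ analysis of \cite{BD} was extended to the critical point in \cite{BD2} and to complex couplings in \cite{BDY,BBDY}. The behavior of $K_{2g}$ for large $g$, which we recover in Theorem \ref{Th2}, is known from the theory of Painlev\'e I, see \cite{Kap,BGR}. For $v=\ln n+\mathcal O(\sqrt{\ln n})$, an asymptotic equivalent follows from the local limit theorem in \cite{CP}, which builds on the work of Gamburd \cite{Gam}.

For general $g$, the best previous estimate that we know of is that of Budzinski and Louf \cite{BL},
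\[
\tau(n,g)=n^{2g}\exp\big(n\mathsf f(g/n)+o(n)\big).
\]
The limits of the ratios of neighboring coefficients were found in \cite{BL} and \cite{Louf}. Elvey Price, Fang, Louf and Wallner \cite{EFLW} obtained bivariate asymptotics for unicellular maps, whose recurrence is linear. For triangulations with $g/n\to\theta\in(0,1/2)$ they conjectured an equivalent of the form \eqref{bulk}, see \cite[Conjecture 27]{EFLW}; our expression for $J$ is derived independently of theirs. We borrow from \cite{EFLW} the idea of dividing by an approximate solution and reading the recurrence as an averaging relation. The fact that the quadratic term is dominated by products with one planar factor appears, for $g$ proportional to $n$, in \cite{Louf}. Formula \eqref{instanton} has the one-instanton form predicted for one-cut matrix models by Mari\~no, Schiappa and Weiss \cite{MSW}.

Section \ref{rec} introduces the recurrence and its approximate solution. Sections \ref{apriori}, \ref{large} and \ref{small} contain the first three steps. Theorems \ref{Th1} and \ref{Th2} are proved in Section \ref{proofs}, and their consequences in Section \ref{conseq}. An estimate for the renewal sequence is deferred to Appendix \ref{App}.

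\section{The recurrence relation and its approximate solution}\label{rec}

We write $X\lesssim Y$ if $X\le CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The letters $c,C$ denote positive constants that may change from line to line and do not depend on $n$, $g$ or $x$.

\subsection{The Goulden--Jackson recurrence}
Set $\tau(0,0)=1$, and $\tau(n,g)=0$ unless $n\ge0$ and $0\le g\le(n+1)/2$. The recurrence of \cite{GJ}, in the form stated in \cite[Theorem 3]{Louf}, is
\begin{multline*}
(n+1)\tau(n,g)=4n(3n-2)(3n-4)\tau(n-2,g-1)+4(3n-1)\tau(n-1,g)\\
+4\sum_{i+j=n-2}\ \sum_{g_1+g_2=g}(3i+2)(3j+2)\tau(i,g_1)\tau(j,g_2)+2\de_{n1}\de_{g1},\qquad n\ge1.
\end{multline*}
Define $a_{-1}=6\sqrt3$ and
\[
a_n(x)=\frac{3n+2}{(12\sqrt3)^n}\sum_{g\ge0}\tau(n,g)\,x^{-2g},\qquad n\ge0.
\]
Then for $n\ge1$,
\begin{equation}\label{GJ}
\frac{3n+3}{3n+2}\,a_n=\eta_na_{n-2}+\frac{a_{n-1}}{\sqrt3}+\frac1{36}\sum_{i=0}^{n-2}a_ia_{n-2-i},
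\qquad \eta_n=\frac{n(3n-2)}{36x^2}.
\end{equation}
Let $a_n^0=a_n(\infty)$ be the planar part. The genus $0$ formula \cite[Theorem 1.2]{BD} gives
\[
\ka_k:=\frac{a^0_{k-2}}{18}=\frac32\Big(\frac2{3\sqrt3}\Big)^k\frac{\Ga(\frac{3k}2-1)}{k!\,\Ga(\frac k2)}\asymp k^{-3/2},\qquad k\ge1.
\]
In particular, $\ka_1=1/\sqrt3$ and $\ka_2=1/9$. These are the Taylor coefficients of $108\,\hat g_0(u_c^2\zeta)$, where $\hat g_0(w)=w+\ldots$ is the solution of $72\hat g_0^3-\hat g_0^2+w^2=0$ expanded in \cite[\S4]{BD}. Hence
\begin{equation}\label{Psi}
\Psi(\zeta):=1-\sum_{k\ge1}\ka_k\zeta^k\qquad\text{satisfies}\qquad \zeta^2=(1-\Psi)^2(1+2\Psi).
\end{equation}
It follows that $\Psi$ decreases from $1$ to $0$ on $[0,1]$. With the functions \eqref{functions},
\begin{equation}\label{char}
\Psi(z)=\frac{y^2}{3-2y^2}=\frac{\xi^2z^2}{12}.
\end{equation}

\subsection{The auxiliary functions}
Since $d\xi/dy=2\De/(3(1-y^2)^2)>0$, we may regard the functions \eqref{functions}, and also
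\[
s=-\ln z,
\]
as functions of $\xi\in(0,\infty)$. We write $A'=dA/d\xi$ and $D=\xi\,d/d\xi$. Differentiation gives
\begin{equation}\label{der}
\frac{ds}{dy}=\frac{2y^3}{(1-y^2)(3-2y^2)},\qquad A'=Ds=\frac{2y^4}{\De},\qquad S=\xi A'-A.
\end{equation}
The function $1/A'=1+3(1-y^2)/(2y^4)$ is decreasing, so $A$ is strictly convex. Therefore $S>0$ and $A/\xi$ is increasing.

Near $\xi=0$ the function $y$ is analytic in $\xi$, and
\begin{equation}\label{zero}
A=\frac{\xi^5}{120}-\frac{\xi^7}{2016}+\mathcal O(\xi^9),\qquad s\sim\frac{\xi^4}{96},\qquad S\sim\frac{\xi^5}{30},\qquad B\sim\frac{3\xi}2.
\end{equation}
Near $\xi=\infty$ it is analytic in $1/\xi$, and
\begin{equation}\label{infty}
\begin{aligned}
s&=\ln\frac{\xi}{2\sqrt3}+\frac1\xi+\mathcal O(\xi^{-2}),\qquad& L&=\ln(6\xi)+\mathcal O(\xi^{-1}),\\
B&=\frac{\sqrt{3\xi}}2\left(1+\mathcal O(\xi^{-1})\right),& S&=L+\mathcal O(1).
\end{aligned}
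\end{equation}
Thus all these functions continue analytically to a small sector $|\arg\xi|\le2\vp_0$, in which $B\neq0$ and \eqref{zero}, \eqref{infty} hold. By the Cauchy estimates, for $|\arg\xi|\le\vp_0$,
\begin{equation}\label{cauchy}
\begin{gathered}
|Ds|+|D^2s|\lesssim\min(1,|\xi|^4),\qquad |D\ln B|+|D^2\ln B|\lesssim1,\\
|S|+|DS|+|D^2S|\lesssim S(|\xi|).
\end{gathered}
\end{equation}
On the positive axis, $Ds\asymp\min(1,\xi^4)$. We will decrease $\vp_0$ finitely many times.

\subsection{The approximate solution}
Let $x=re^{i\vp}$. Until Section \ref{saddlesec}, $r>0$ is a free parameter. For $|\vp|\le\vp_0$ and real $n>0$, define
\begin{equation}\label{W}
W_n(x)=\frac{B(\xi)}x\,e^{ns(\xi)-xA(\xi)},\qquad \xi=\frac nx.
\end{equation}
By \eqref{der},
\begin{equation}\label{partials}
\frac{\partial}{\partial n}(ns-xA)=s,\qquad\frac{\partial}{\partial x}(ns-xA)=-A.
\end{equation}
We use two scales,
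\[
\om_n=\min\big(1,(n/r)^4\big),\qquad \ga_n=n\om_n.
\]
The memory of the recurrence will have length $1/\om_n$, and $\ga_n$ will be the order of the genus.

\begin{lemma}\label{ratio}
There exist $\beta\in(0.5,0.6)$ and $c_0>0$ such that, if $\vp_0$ is small and $\rho_n=z(\beta n/r)$, then for $n\ge4$ and $|\vp|\le\vp_0$,
\[
|z(n/x)|\le\rho_ne^{-c_0\om_n},\qquad
\Big|\frac{W_{n-k}}{W_n}\Big|\lesssim\rho_n^ke^{-c_0\om_nk},\quad 0\le k\le\frac n2+1.
\]
\end{lemma}

\begin{proof}
By \eqref{cauchy} and \eqref{partials}, $|W_{n-k}/W_n|\asymp\exp\big(-\int_{n-k}^n\Re s(t/x)\,dt\big)$. Since $s$ is increasing, both $s(n/r)$ and the mean of $s(t/r)$ over $[n-k,n]$, for $k\le n/2$, are at least the mean over $[n/2,n]$. The latter is at least $s(\frac n{2r})+c\,\om_n$. On the other hand,
\[
s(\beta n/r)\le s\Big(\frac n{2r}\Big)+C\Big(\beta-\frac12\Big)\om_n,\qquad |s(t/x)-s(t/r)|\le C\vp_0\om_n\quad(t\le n).
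\]
Taking $\beta-\frac12$ and $\vp_0$ small, we obtain the first inequality, and the second one for $k\le n/2$. On the remaining interval $[n/2-1,n/2]$ we have $\Re s(t/x)\ge s(\beta n/r)-C$, which costs a constant factor.
\end{proof}

From \eqref{char} and $Ds\asymp\min(1,\xi^4)$ we also have
\begin{equation}\label{rho}
\rho_n\le e^{-c\om_n},\qquad \Psi(\rho_n)=\frac{\beta^2n^2\rho_n^2}{12r^2}\asymp\om_n^{1/2}.
\end{equation}
When the index is $n$, we often write simply $\om,\ga,\rho$.

\section{A bound for the nonplanar terms}\label{apriori}

\begin{proposition}\label{nonplanar}
There exists $M_0\ge4$ such that, whenever $\ga_n\ge M_0$, the numbers $d_i=a_i(r)-a_i^0\ge0$ satisfy
\[
\sum_{0\le i\le n/2}d_i\rho_n^{i+2}\lesssim\frac{\om_n^{1/2}}{\ga_n^2},\qquad
\max_{0\le i\le n/2}d_i\rho_n^i\lesssim\frac1{r^2\om_n}.
\]
\end{proposition}

Observe that $|a_i(x)-a_i^0|\le d_i$ on the whole circle $|x|=r$.

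\begin{proof}
We subtract from \eqref{GJ} its planar part, and use $\eta_i\le i^2/(12r^2)$ and $d_{-1}=d_0=0$. For $1\le i\le n/2$ this gives
\begin{equation}\label{dineq}
d_i\le\frac{3i^2\ka_i}{2r^2}+\frac{n^2}{48r^2}\,d_{i-2}+\sum_{k=1}^i\ka_kd_{i-k}+\frac1{36}\sum_{j=0}^{i-2}d_jd_{i-2-j}.
\end{equation}
By \eqref{rho},
\[
\psi:=\Psi(\rho)-\frac{n^2\rho^2}{48r^2}=\Big(1-\frac1{4\beta^2}\Big)\Psi(\rho)\asymp\om^{1/2},\qquad
\frac{\rho^2}{r^2}\sum_{i\ge1}i^2\ka_i\rho^i\lesssim\frac{\om^{1/2}}{n^2}\,\om^{-3/2}=\frac{\om}{\ga^2}.
\]
Let $Z(t)=\sum_{i\le n/2}d_it^{i+2}$. Multiplying \eqref{dineq} by $t^{i+2}$ and summing, we obtain
\[
\psi Z(t)\le \frac{C\om}{\ga^2}+\frac{Z(t)^2}{36},\qquad 0\le t\le\rho.
\]
If $\ga$ is large, this inequality excludes the value $Z(t)=18\psi$. Since $Z(0)=0$, it follows by continuity that $Z(\rho)<18\psi$. Hence $\psi Z(\rho)\le2C\om/\ga^2$, which is the first estimate.

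Let $d^*$ be the maximum in the second estimate. Multiplying \eqref{dineq} by $\rho^i$, we find
\[
d^*\le Cr^{-2}\om^{-1/2}+\Big(1-\psi+\frac{Z(\rho)}{36}\Big)d^*\le Cr^{-2}\om^{-1/2}+\Big(1-\frac\psi2\Big)d^*,
\]
and the result follows.
\end{proof}

\section{Analysis of the recurrence for large $x$}\label{large}

In this section $r\ge4$ and $|\vp|\le\vp_0$.

\subsection{Linear form of the recurrence}
Set $q_n=a_n/W_n$. In each product in \eqref{GJ} we regard the factor with the smaller index as a coefficient. For $n\ge4$ this gives
\begin{equation}\label{linear}
q_n=\sum_{1\le k\le n/2+1}P_{n,k}\,q_{n-k},\qquad
P_{n,k}=\frac{3n+2}{3n+3}\Big(\frac{a_{k-2}}{18}+\eta_n\de_{k2}\Big)\frac{W_{n-k}}{W_n},
\end{equation}
with the convention that $P_{n,k}$ is halved for $k=n/2+1$ and is zero for larger $k$. We compare $P_{n,k}$ with
\[
p_{n,k}=\Big(\ka_k+\frac{\xi^2}{12}\de_{k2}\Big)z(\xi)^k,\qquad\xi=\frac nx,\quad k\ge1.
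\]
Identity \eqref{char} extends to the sector by analyticity. Together with Lemma \ref{ratio} and \eqref{rho}, it gives
\begin{equation}\label{tail}
\sum_{k\ge1}p_{n,k}=1,\qquad \sum_{k\ge l}|p_{n,k}|\lesssim l^{-1/2}e^{-c_0\om l}\quad(l\ge\tfrac12).
\end{equation}

\begin{proposition}\label{kernel}
If $\ga_n\ge M_0$, then
\begin{gather}
\Big|\sum_kP_{n,k}-1\Big|\lesssim\om^{1/2}\ga^{-2},\label{K1}\\
\sum_k(1+\om k)|P_{n,k}-p_{n,k}|\lesssim\om^{1/2}\ga^{-1},\label{K2}\\
\sum_k(1+\om k)|p_{m,k}-p_{n,k}|\lesssim\om^{1/2}\,\frac{n-m}n,\qquad \frac n2\le m\le n,\label{K3}\\
\sum_k|P_{n,k}|\,(e^{c_0\om k/2}-1)\lesssim\om^{1/2}.\label{K4}
\end{gather}
If in addition $n\ge r$, then
\begin{equation}\label{K5}
\Big|P_{n,1}-\frac{2x}n\Big|+\sum_{k\ge3}k|P_{n,k}|\lesssim\frac{r^2}{n^2}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{ratio} and Proposition \ref{nonplanar},
\[
\sum_{k\le n/2+1}|a_{k-2}-a^0_{k-2}|\,\Big|\frac{W_{n-k}}{W_n}\Big|\,e^{c_0\om k}\lesssim\om^{1/2}\ga^{-2}.
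\]
So in all the estimates we may replace $a_{k-2}/18$ by $\ka_k$. Since $\ka_k\lesssim k^{-3/2}$ and $|\xi|^2\rho^2\lesssim\om^{1/2}$, we have for each fixed integer $j$
\begin{equation}\label{moments}
\sum_{k\ge1}(\ka_k+|\xi|^2\de_{k2})\,\rho^k(\om k)^je^{-c_0\om k/2}\lesssim
\begin{cases}1,&j=0,\\ \om^{1/2},&j\ge1.\end{cases}
\end{equation}
This gives \eqref{K4}. It also gives \eqref{K3}, because
\begin{equation}\label{Dp}
n\,\frac{\partial p_{n,k}}{\partial n}=2\Psi\de_{k2}-k\,p_{n,k}Ds,\qquad \Psi=\Psi(z).
\end{equation}

Next, by \eqref{cauchy}, \eqref{partials} and the Taylor formula, for $k\le n/2+1$,
\[
\ln\frac{W_{n-k}}{W_n}=-ks+\frac{k^2}{2n}Ds-\frac knD\ln B+\mathcal O\Big(\frac{(\om k)^2+(\om k)^3}{\ga^2}\Big).
\]
Write the right hand side as $-ks+E$. Then $|E|\lesssim\om k(1+\om k)/\ga$. Using Lemma \ref{ratio} and the inequality $|e^E-1-E|\le|E|^2\max(1,|e^E|)$, we obtain
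\begin{equation}\label{taylor}
\frac{W_{n-k}}{W_n}=z^k\Big(1+\frac{k^2}{2n}Ds-\frac knD\ln B\Big)
+\mathcal O\Big(\frac{(\om k)^2(1+\om k)^2}{\ga^2}\,\rho^ke^{-c_0\om k}\Big).
\end{equation}
We sum this with the help of \eqref{moments}, noting that $\eta_n=\frac{\xi^2}{12}(1-\frac2{3n})$ and $1/n=\om/\ga$. The terms with $k\ge n/2+1$ contribute $\mathcal O(\om^{1/2}e^{-c\ga})$. We obtain \eqref{K2}, and also
\begin{equation}\label{transport}
\frac{3n+3}{3n+2}\sum_kP_{n,k}=1+\frac1n\Big[-\frac{2\Psi}3+\frac{\mu_2Ds}2-\mu_1D\ln B\Big]+\mathcal O(\om^{1/2}\ga^{-2}),
\end{equation}
where $\mu_j=\sum_kk^jp_{n,k}$. To prove \eqref{K1}, it remains to show that the bracket equals $1/3$.

Summing \eqref{Dp} with the weights $1$ and $k$ gives $\mu_1Ds=2\Psi$ and $D\mu_1=4\Psi-\mu_2Ds$. So the bracket is $\frac43\Psi-\mu_1D\ln(B\sqrt{\mu_1})$. By \eqref{char} and \eqref{der},
\begin{equation}\label{mu}
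\mu_1=\frac{\De}{y^2(3-2y^2)},\qquad B\sqrt{\mu_1}=\frac{3-2y^2}{\sqrt{1-y^2}},\qquad \mu_1D=\frac{1-y^2}y\,\frac d{dy}.
\end{equation}
Hence
\[
\mu_1D\ln(B\sqrt{\mu_1})=1-\frac{4(1-y^2)}{3-2y^2}=\frac{4\Psi}3-\frac13,
\]
as required.

Finally, let $n\ge r$. Then $\om=1$, $\ga=n$ and $\rho\lesssim r/n$, which bounds the sum in \eqref{K5}. By \eqref{taylor} and \eqref{infty}, $P_{n,1}=z/\sqrt3+\mathcal O(r/n^2)=2x/n+\mathcal O(r^2/n^2)$.
\end{proof}

By \eqref{mu}, $|\mu_1|\asymp\om^{-1/2}$. The following estimate is proved in Appendix \ref{App}.

\begin{proposition}\label{renewal}
Fix $\Lambda>0$. If $\vp_0$ is small enough, then for $n\le\Lambda r$,
\[
\frac1{1-\sum_kp_{n,k}w^k}=\sum_{l\ge0}\Big(\frac1{\mu_1}+V_l\Big)w^l,\qquad |V_l|\lesssim(l+1)^{-1/2}e^{-c\om l},
\]
with constants depending only on $\Lambda$.
\end{proposition}

\subsection{Convergence of the quotient}

\begin{proposition}\label{conv}
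There exist $\vp_0,M,r_0>0$ such that for $r\ge r_0$ and $|\vp|\le\vp_0$ the limit $q_\infty(x)=\lim_{n\to\infty}q_n(x)$ exists, and
\[
|q_n(x)-q_\infty(x)|\lesssim\ga_n^{-1}\qquad\text{whenever }\ga_n\ge M.
\]
\end{proposition}

\begin{proof}
The constants are chosen in the following order: an absolute constant $\Lambda\ge2$, specified in Step 3; then $\vp_0$, by Proposition \ref{renewal}; then $M\ge M_0$; and last $r_0$. Let $n_0$ be the least integer with $\ga_{n_0}\ge M$. Since $n_0\asymp(Mr^4)^{1/5}$, we may assume that $8n_0\le r$. Put
\[
Q_n=\max_{n_0\le m\le n}|q_m|,\qquad
X_n=\max_{2n_0\le m\le n}\ \max_{1\le k\le1/\om_m}\ga_m^2\,|q_m-q_{m-k}|.
\]
Note that $1/\om_m=m/\ga_m\le m/4$ here.

\smallskip
{\it Step 1: $n_0\le n\le8n_0$.} In this range $\ga_n=n^5/r^4\asymp M$. Proposition \ref{nonplanar}, applied with $2n$ in place of $n$, gives $|a_n|\le C(M)n^{-3/2}$. By \eqref{zero}, $|W_n|\ge c(M)n^{-3/2}$. Hence $Q_{8n_0}+X_{8n_0}\le C(M)$.

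\smallskip
{\it Step 2: $8n_0<n\le\Lambda r$.} In this step the implied constants do not depend on $M$. Moving in steps of length at most $\lfloor1/\om\rfloor$, we see that
\begin{equation}\label{chain}
|q_m-q_{m'}|\lesssim X_n\ga^{-2}\big(1+\om(m-m')\big),\qquad \frac n4-1\le m'\le m\le n.
\end{equation}
Let $\tilde q_m=q_m$ for $m>n/2$, and $\tilde q_m=0$ otherwise. For $n/2<m\le n$ define $\epsilon_m=\tilde q_m-\sum_kp_{n,k}\tilde q_{m-k}$. By \eqref{linear},
\begin{multline*}
\epsilon_m=q_m\sum_{k\le m/2+1}(P_{m,k}-p_{n,k})+\sum_{k\le m/2+1}(P_{m,k}-p_{n,k})(q_{m-k}-q_m)\\
+\sum_{m-n/2\le k\le m/2+1}p_{n,k}\,q_{m-k}.
\end{multline*}
We estimate the first sum by \eqref{K1} and \eqref{tail}, the second by \eqref{K2}, \eqref{K3} and \eqref{chain}, and the third by \eqref{tail}. The result is
\begin{equation}\label{eps}
|\epsilon_m|\lesssim\om^{1/2}\Big(\frac{Q_n}{\ga^2}+\frac{X_n}{\ga^3}\Big)\big(1+\om(n-m)\big)
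+Q_n\frac{e^{-c_0\om(m-n/2)}}{(m-n/2)^{1/2}}.
\end{equation}
Now we solve for $\tilde q$ in terms of $\epsilon$, using Proposition \ref{renewal}. With $V_l=0$ for $l<0$, and for $1\le k\le1/\om$,
\[
q_n-q_{n-k}=\frac1{\mu_1}\sum_{n-k<m\le n}\epsilon_m+\sum_{n/2<m\le n}(V_{n-m}-V_{n-k-m})\,\epsilon_m.
\]
We have
\[
\frac{k}{|\mu_1|}+\sum_{l\ge0}(1+\om l)|V_l|\lesssim\om^{-1/2},
\]
so the first term in \eqref{eps} contributes $\mathcal O(Q_n\ga^{-2}+X_n\ga^{-3})$. The second term contributes $\mathcal O(Q_ne^{-c\ga})$, because $n-k-n/2\ge n/4$ and the convolution of the sequence $(l+1)^{-1/2}$ with itself is bounded. Taking maxima and using Step 1, we get
\begin{equation}\label{XQ}
X_n\le C(M)+C'\big(Q_n+X_n/M\big).
\end{equation}

For a bound in the other direction, let $2n_0\le m\le n$. Descend from $n$ to $m$, making from each point $l$ a step of length $\lfloor1/\om_l\rfloor$, with the last step possibly shorter. Since $\ga_l\ge\ga_ml/m$ for $l\ge m$, this gives
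\begin{equation}\label{descent}
|q_n-q_m|\lesssim X_n\Big(\frac1{\ga_m^2}+\sum_{l\ge m}\frac{\om_l}{\ga_l^2}\Big)\lesssim\frac{X_n}{\ga_m}.
\end{equation}
In particular, $Q_n\le C(M)+C''X_n/M$. We fix $M\ge2C'(1+C'')$. Then \eqref{XQ} shows that $X_n$ and $Q_n$ are bounded for $n\le\Lambda r$, uniformly in $x$.

\smallskip
{\it Step 3: $n>\Lambda r$.} Here the recurrence almost decouples even and odd indices, so we argue directly. Put $\de_n=q_n-q_{n-1}$ and $Y_n=\max_{r\le m\le n}m|\de_m|$. By Step 2, $Y_{\lfloor\Lambda r\rfloor}\lesssim1/r$. From \eqref{linear}, \eqref{K1} and \eqref{K5},
\begin{equation}\label{twostep}
\de_n+\de_{n-1}=q_n-q_{n-2}=\frac{2x}n\,\de_{n-1}+\mathcal O\Big(\frac{r^2Y_{n-1}}{n^3}+\frac{Q_n}{n^2}\Big),
\end{equation}
with a constant that is independent of $\Lambda$ and $M$. We may assume that $\cos\vp_0\ge0.9$, so that $|1-2x/n|\le1-1.8r/n+2r^2/n^2$. Since $r\ge4$, we can fix $\Lambda$ so large that
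\[
n|\de_n|\le\Big(1-\frac rn\Big)Y_{n-1}+\frac{CQ_n}n,\qquad n>\Lambda r.
\]
By induction, $Y_n\le\max(Y_{\lfloor\Lambda r\rfloor},CQ_n/r)\lesssim(1+Q_n)/r$. Then \eqref{twostep} gives
\[
|q_n-q_{n-2}|\lesssim\frac{1+Q_n}{n^2}.
\]
Summing, we find $Q_n\le C+C(1+Q_n)/r$, so $Q_n$ is bounded if $r_0$ is large. Therefore the even and the odd subsequences of $q_n$ converge at the rate $\mathcal O(1/n)$. Their limits agree because $\de_n\to0$. Together with \eqref{descent} and Step 1, this proves the proposition.
\end{proof}

\section{The range $|x|^2\le n$ and the value of the limit}\label{small}

We now use a different normalization:
\begin{equation}\label{b}
b_n(x)=\frac{(2\sqrt3)^nx^{n+2}}{n!}\,a_n(x)=\frac{3n+2}{6^n\,n!}\sum_{g\ge0}\tau(n,g)\,x^{n+2-2g}.
\end{equation}
This is a polynomial with nonnegative coefficients, and $b_n(-x)=(-1)^nb_n(x)$. We increase $r_0$ when necessary.

\begin{proposition}\label{bounded}
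Let $R\ge r_0$ and $m_0=\lceil R^2\rceil$. For all complex $x$ with $|x|\le R$ and all $n\ge m_0$,
\begin{equation}\label{growth}
|b_n(x)|\lesssim\Big(\frac n{m_0}\Big)^{|\Re x|}\max_{m_0/2-1\le m\le m_0}b_m(R),
\end{equation}
with a constant independent of $R$. Moreover,
\begin{equation}\label{gamma}
b_n(x)+b_{n-1}(x)=\frac3\pi\,\frac{(6n)^x}{\Ga(x)}+\mathcal O_R\big(n^{|\Re x|-1/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
In terms of $b_n$, equation \eqref{GJ} reads
\[
\frac{3n+3}{3n+2}\,b_n=\frac{3n-2}{3n-3}\,b_{n-2}+\frac{2x}n\,b_{n-1}
+\sum_{2\le k\le n/2+1}\frac{(2\sqrt3x)^ka_{k-2}(x)}{18}\,\frac{(n-k)!}{n!}\,b_{n-k},
\]
where the term $k=n/2+1$ is halved. Here $|x^ka_{k-2}(x)|\le R^ka_{k-2}(R)$. Also $(n-k)!/n!\lesssim(0.7n)^{-k}$, because the geometric mean of $t$ over $[n/2,n]$ is $2n/e$. Since $\beta<0.6$ and $n/R\ge r_0$ is large, \eqref{infty} gives $2\sqrt3R/(0.7n)\le z(\beta n/R)\lesssim R/n$. By Proposition \ref{nonplanar} with $r=R$, the moduli of the coefficients in the last sum therefore add up to $\mathcal O(R^2/n^2)$. Hence for $n>m_0$,
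\[
b_n=b_{n-2}+\frac{2x}n\,b_{n-1}+\mathcal O\Big(\frac{R^2}{n^2}H_{n-1}\Big),\qquad H_n=\max_{m_0/2-1\le m\le n}|b_m(x)|.
\]
The combinations $E_n^\pm=b_n\pm(1\mp x/n)\,b_{n-1}$ diagonalize this relation:
\begin{equation}\label{E}
E_n^\pm=\pm\Big(\frac n{n-1}\Big)^{\pm x}E^\pm_{n-1}+\mathcal O\Big(\frac{R^2}{n^2}H_{n-1}\Big).
\end{equation}
The maximum of $H_{m_0}$ and of all $|E_m^\pm|$, $m_0\le m\le n$, is comparable to $H_n$. By \eqref{E}, at step $n$ this maximum grows at most by the factor $(\frac n{n-1})^{|\Re x|}(1+CR^2/n^2)$. Since $\sum_{n>m_0}R^2/n^2\le1$, we obtain $H_n\lesssim(n/m_0)^{|\Re x|}H_{m_0}$, which implies \eqref{growth}.

From now on the constants may depend on $R$. By \eqref{E}, the increments of $n^{-x}E_n^+$ are $\mathcal O(n^{|\Re x|-\Re x-2})$. Also, $E_n^+=b_n+b_{n-1}+\mathcal O(n^{|\Re x|-1})$. If $\Re x\le-1/4$, summation shows that $E_n^+=\mathcal O(n^{|\Re x|-1/2})$. This gives \eqref{gamma}, whose main term is then absorbed by the error. If $\Re x\ge-1/4$, the increments are uniformly summable, and
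\[
E_n^+=\mathsf c(x)\,n^x+\mathcal O(n^{|\Re x|-1}),
\]
where $\mathsf c$ is analytic for $|x|<R$, $\Re x>-1/4$. It remains to show that $\mathsf c(x)=\frac3\pi6^x/\Ga(x)$. By analyticity, it suffices to do so for $0<x<1/2$. For such $x$, \eqref{E} gives $E_n^-=\mathcal O(n^{-x})$, so that $n^{-x}b_n\to\mathsf c(x)/2$.

We use the following result of Chmutov and Pittel \cite[Theorems 3.1 and 4.1]{CP}. Glue $2n$ oriented triangles by a uniform pairing of their sides. Then the surface is connected with probability $1-\mathcal O(1/n)$. The law of its number of vertices is within $\mathcal O(1/n)$, in total variation, of the law of the number of cycles of a uniform permutation of $6n$ elements of the appropriate parity. For $0<x<1/2$ this yields
\[
\sum_g\frac{f^{(2g)}_{2n}x^{n+2-2g}}{(6n-1)!!}=\frac{(x)_{6n}\pm(-x)_{6n}}{(6n)!}+\mathcal O(n^{-1})\sim\frac{(6n)^{x-1}}{\Ga(x)},
\]
where $(x)_m$ is the Pochhammer symbol. By \eqref{tau}, \eqref{b} and the Stirling formula, $b_n(x)$ equals the left hand side multiplied by
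\[
\frac{6n(3n+2)(6n-1)!!}{54^n\,n!\,(2n)!}\sim\frac{9n}\pi.
\]
Thus $b_n(x)\sim\frac3{2\pi}(6n)^x/\Ga(x)$, which identifies $\mathsf c(x)$.
\end{proof}

For $|\vp|\le\vp_0$ define
\begin{equation}\label{bhat}
\hat b_n(x)=\frac{\sqrt3}{\pi\,\Ga^*(x)}\,\frac{(2\sqrt3)^nx^{n+2}}{n!}\,W_n(x).
\end{equation}
If $n\ge r$, then \eqref{infty} gives $ns-xA=n\ln\frac{\xi}{2\sqrt3\,e}+x\ln(6e\xi)+\mathcal O(r^2/n)$. By the Stirling formula,
\begin{equation}\label{bhat2}
\hat b_n(x)=\frac3{2\pi}\,\frac{(6n)^x}{\Ga(x)}\,\exp\mathcal O\Big(\frac{1+r^2}n\Big),\qquad n\ge r.
\end{equation}
Letting $n\to\infty$ with $x$ fixed and comparing with \eqref{gamma}, we find that $q_\infty(x)=\sqrt3/(\pi\Ga^*(x))$. In particular, $|q_\infty|\asymp1$, and Proposition \ref{conv} takes the following form.

\begin{corollary}\label{WKB}
If $r\ge r_0$, $|\vp|\le\vp_0$ and $\ga_n\ge M$, then $b_n(x)=\hat b_n(x)\big(1+\mathcal O(\ga_n^{-1})\big)$.
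\end{corollary}

\section{Proof of Theorem \ref{Th1} and Theorem \ref{Th2}}\label{proofs}

Put $\sg^2=rS(n/r)$. By \eqref{zero} and \eqref{infty}, $\sg^2\asymp\ga_n$ if $n\le r$, and $\sg^2\asymp r\ln(en/r)$ if $n\ge r$.

\subsection{An estimate away from the real axis}

\begin{proposition}\label{minor}
If $r\ge r_0$, $\ga_n\ge M$ and $\vp_0\le|\vp|\le\pi/2$, then $|b_n(x)|\lesssim\sg^{-3}\,\hat b_n(r)$.
\end{proposition}

\begin{proof}
Suppose first that $n\ge r^4$. By Corollary \ref{WKB} and \eqref{bhat2}, $b_m(r)\lesssim\hat b_m(r)\asymp(6m)^r/\Ga(r)$ for $m\ge r^2/3$. So \eqref{growth} with $R=r$ gives
\[
|b_n(x)|\lesssim(n/m_0)^{-r(1-\cos\vp_0)}\,\hat b_n(r)\lesssim e^{-c\sg^2}\,\hat b_n(r).
\]

Now let $n<r^4$, and put $h_m=|a_m(x)|/a_m(r)\le1$. Since $\sg^2\lesssim\min(\ga_n,r\ln r)$ and $b_n(r)\lesssim\hat b_n(r)$, it suffices to prove that
\begin{equation}\label{hn}
h_n\lesssim e^{-c\min(\ga_n,r)}.
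\end{equation}
The numbers $\tilde P_{m,k}=P_{m,k}(r)\,q_{m-k}(r)/q_m(r)$ are nonnegative and sum to $1$ over $k$. The triangle inequality in \eqref{GJ} gives
\begin{equation}\label{sub}
h_m\le\sum_k\tilde P_{m,k}\,h_{m-k}.
\end{equation}
By Corollary \ref{WKB}, there exists $M'\ge M$ such that $\tilde P_{m,k}\asymp P_{m,k}(r)$ whenever $\ga_m\ge M'$.

Suppose that $\ga_m\ge M'$ and $m\le r$. Then $\tilde P_{m,2}\asymp1$ and $\eta_m(r)\asymp\om_m^{1/2}$. The coefficient of $a_{m-2}$ in \eqref{GJ} is $\eta_m+\frac19$, and
\[
\Big|\eta_m(x)+\frac19\Big|^2=\Big(\eta_m(r)+\frac19\Big)^2-\frac49\,\eta_m(r)\sin^2\vp.
\]
Therefore \eqref{sub} remains true with $\tilde P_{m,2}$ replaced by $\tilde P_{m,2}-c_1\om_m^{1/2}\ge0$, for some $c_1>0$. Also $\ga_m-\ga_{m-k}\le5\om_mk$. For $0<\alpha\le c_0/10$, convexity and \eqref{K4} give
\[
\sum_k\tilde P_{m,k}\,e^{5\alpha\om_mk}\le1+C\alpha\,\om_m^{1/2}.
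\]
Choose $\alpha$ so that $C\alpha\le c_1$. The inequality $h_m\le e^{\alpha(M'-\ga_m)}$ is trivial for $\ga_m\le M'$, and it now follows by induction for all $m\le r$. For $m>r$, \eqref{sub} gives $h_m\le\max_{r/2-1\le l\le r}h_l\lesssim e^{-cr}$. This proves \eqref{hn}.
\end{proof}

\subsection{The saddle point}\label{saddlesec}
Let $2\le g\le(n+1)/2$, and choose $r$ as in \eqref{saddle}. Then $rA=2g-2$ and $rL=v$. Since $A\asymp\min(\xi,\xi^5)$ and $S\asymp\min(A,L)$ on the positive axis,
\begin{equation}\label{scales}
\ga_n\asymp g,\qquad\sg^2\asymp\min(g,v).
\end{equation}
Up to a factor independent of $\vp$, the function $\hat b_n(x)x^{-v}$ equals $\mathcal A(\vp)e^{\Phi(\vp)}$, where
\[
\mathcal A=\frac{xB(n/x)}{\Ga^*(x)},\qquad\Phi=(2g-2)\ln x+ns(n/x)-xA(n/x).
\]
By \eqref{partials} and \eqref{der},
\[
\Phi'(\vp)=i\big(2g-2-xA(n/x)\big),\qquad\Phi''(\vp)=-xS(n/x).
\]
Thus $\Phi'(0)=0$ and $\Phi''(0)=-\sg^2$. By \eqref{cauchy}, the third and fourth derivatives of $\Phi$ are $\mathcal O(\sg^2)$. The first two derivatives of $\ln\mathcal A$ are bounded, uniformly in $r>0$. For small $\vp_0$ we also have $\Re(\Phi(\vp)-\Phi(0))\le-\sg^2\vp^2/4$. In the Laplace method the terms of order $\sg^{-1}$ are odd in $\vp$ and cancel, so
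\begin{equation}\label{laplace}
\frac1\pi\int_{-\vp_0}^{\vp_0}\hat b_n(x)x^{-v}d\vp=I\big(1+\mathcal O(\sg^{-2})\big),\qquad
I=\sqrt{\frac2\pi}\;\frac{\hat b_n(r)}{\sg\,r^v}.
\end{equation}
The integral of the absolute value is $\mathcal O(I)$. Since $u_c^{-2}=108\sqrt3$, the definitions \eqref{Omega}, \eqref{tau}, \eqref{b} and \eqref{bhat} give
\begin{equation}\label{convert}
\mathcal R(n,g):=\frac{f^{(2g)}_{2n}}{(2n)!\,\Omega(n,g)}=\frac{3n}{3n+2}\,\frac{[x^v]\,b_n}{I},
\end{equation}
where $[x^v]$ denotes the coefficient of $x^v$.

Suppose that $r\ge r_0$ and $\ga_n\ge M$. By parity,
\[
[x^v]\,b_n=\frac1\pi\int_{-\pi/2}^{\pi/2}b_n(x)x^{-v}d\vp.
\]
By Corollary \ref{WKB}, Proposition \ref{minor} and \eqref{laplace}, this is $I(1+\mathcal O(\ga_n^{-1}+\sg^{-2}))$. In view of \eqref{scales}, formula \eqref{main} follows.

Suppose next that $r<r_0$ and that $n$ is large. Then $1\le v=r\ln(6n/r)+\mathcal O(r^2/n)$, so $1/\ln n\lesssim r$ and $v\asymp r\ln n$. By \eqref{bhat2}, $I\asymp v^{-1/2}r^{1-v}n^r$. By parity, $[x^v]\,b_n=[x^v](b_n+b_{n-1})$, so \eqref{gamma} gives
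\begin{equation}\label{few}
[x^v]\,b_n=\frac1\pi\int_{-\pi}^\pi\frac3{2\pi}\,\frac{(6n)^x}{\Ga(x)}\,x^{-v}d\vp+\mathcal O(r^{-v}n^{r-1/2}).
\end{equation}
By \eqref{bhat2} and \eqref{laplace}, the arc $|\vp|\le\vp_0$ contributes $I(1+\mathcal O(1/v))$. The rest of the circle contributes $\mathcal O(r^{1-v}n^{r\cos\vp_0})=\mathcal O(Ie^{-cv})$. The error term in \eqref{few} is $\mathcal O(In^{-1/3})$. Since $v\lesssim\ln n$, we obtain \eqref{main} again.

In the remaining cases $g$ is bounded. Then \eqref{main} only asserts that $\mathcal R(n,g)$ is bounded, which follows from \eqref{limitg} below.

\subsection{The two ends of the range}
Regard $\xi$ as a function of $\nu=A/\xi\in(0,1)$, and put $\mathcal E(\nu)=s-\nu\ln(e\xi)$. By \eqref{der}, $\mathcal E'(\nu)=-\ln\xi$, and $\mathcal E(0+)=0$. At $\nu=(2g-2)/n$ we have
\begin{equation}\label{calE}
(r/e)^{2g-2}z^{-n}=n^{2g-2}e^{n\mathcal E(\nu)}.
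\end{equation}
Substituting this into \eqref{Omega}, we obtain the identity
\begin{equation}\label{compare}
\frac{\varpi_g\,\Omega(n,g)\,u_c^{2n}}{K_{2g}\,n^{\frac{5g-7}2}}
=\frac{4B}{3\xi\,\Ga^*(r)}\sqrt{\frac AS}\;\exp\Big(-n\int_0^{(2g-2)/n}\ln\frac{\xi(\nu)}{(120\nu)^{1/4}}\,d\nu\Big).
\end{equation}
By \eqref{zero}, as $\nu\to0$,
\begin{equation}\label{smallnu}
\frac{4B}{3\xi}\sqrt{\frac AS}\to1,\qquad\ln\frac{\xi(\nu)}{(120\nu)^{1/4}}=\frac5{336}\sqrt{120\nu}+\mathcal O(\nu).
\end{equation}
For fixed $g$, the right hand side of \eqref{compare} therefore tends to $1$. By \eqref{fixed},
\begin{equation}\label{limitg}
\lim_{n\to\infty}\mathcal R(n,g)=\varpi_g.
\end{equation}
This completes the proof of Theorem \ref{Th1}. Letting $n\to\infty$ in \eqref{main}, we also get $\varpi_g=1+\mathcal O(1/g)$.

For fixed $v$ we have $r\sim v/\ln n$, $(6n)^r\to e^v$ and $\sg^2\to v$. By \eqref{few}, \eqref{bhat2} and $1/\Ga(x)=x+\mathcal O(x^2)$,
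\[
[x^v]\,b_n\sim\frac3\pi\,\frac{(\ln n)^{v-1}}{\Ga(v)},\qquad
I\sim\frac3\pi\,\frac{e^v}{\sqrt{2\pi v}}\Big(\frac{\ln n}v\Big)^{v-1}.
\]
Hence $\mathcal R(n,g)\to1/\Ga^*(v)$.

Every sequence of admissible pairs $(n,g)$ with $n\to\infty$ has a subsequence along which $g$ is constant, or $v$ is constant, or both tend to infinity. In each of the three cases we have shown that $\mathcal R(n,g)\Ga^*(v)/\varpi_g\to1$. This proves Theorem \ref{Th2}. \qed

\section{Proof of Corollary \ref{Cor}, Theorem \ref{Th3} and Theorem \ref{Th4}}\label{conseq}

\subsection{Genus proportional to the size}
Under the assumption of Corollary \ref{Cor}, the quantities $g$, $v$ and $r$ are all of order $n$. With $\theta=g/n$ and $\xi=\xi(2\theta)$,
\[
n\,\mathcal E\Big(2\theta-\frac2n\Big)=n\,\mathcal E(2\theta)+2\ln\xi+\mathcal O(n^{-1}).
\]
We insert this and \eqref{calE} into \eqref{main} and \eqref{tau}. Since $9u_c^2=1/(12\sqrt3)$, the result is \eqref{bulk}. \qed

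\subsection{The threshold $g\asymp n^{1/3}$}
By Theorem \ref{Th2}, the ratio in Theorem \ref{Th3} equals the right hand side of \eqref{compare} multiplied by $(1+o(1))/\Ga^*(v)$. If $t<\infty$, then $r,v\to\infty$, and by \eqref{smallnu} the exponent in \eqref{compare} is
\[
-\frac{5\sqrt{15}}{63}\,\frac{(g-1)^{3/2}}{n^{1/2}}+\mathcal O\Big(\frac{g^2}n\Big).
\]
This gives the stated limit.

Let $t=\infty$. We have
\[
\Big(\frac\xi{2y}\Big)^4=\Big(1+\frac{y^2}{3(1-y^2)}\Big)^4>\frac1{1-y^2}>\frac3\De.
\]
Hence $A'<\xi^4/24$ and $A<\xi^5/120$, so the integrand in \eqref{compare} is positive. By \eqref{smallnu}, the exponent is then at most $-cg^{3/2}n^{-1/2}$. The factor in front is bounded, by \eqref{zero} and \eqref{infty}. So the ratio tends to $0$. \qed

\subsection{The free energy in large genus}
Let $\chi=2g-2$, and regard $\xi$ as a function of $t=n/\chi=\xi/A\in(1,\infty)$. Put $s_u=\ln(u_c^2/u^2)$. Since $r=\chi/A$, formula \eqref{Omega} becomes
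\[
\Omega(n,g)\,u^{2n}=\frac{\chi^{-3/2}(\chi/e)^{\chi}}{\Ga^*(\chi/A)}\,\Theta(t)\,e^{\chi\mathcal H(t)},
\]
where
\[
\Theta=\frac{BA^{3/2}}{(3\pi)^{3/2}\xi^2\sqrt{2S}},\qquad\mathcal H=t(s-s_u)-\ln A.
\]
By \eqref{der},
\[
\mathcal H'(t)=s-s_u,\qquad\mathcal H''(t)=-\frac{A^2A'}{\xi S}<0.
\]
So $\mathcal H$ is strictly concave, and it attains its maximum at the point $t_u$ where $z=u^2/u_c^2$.

The functions $\Theta$ and $1/\Ga^*$ are bounded, and so is $\mathcal R(n,g)$ by Theorem \ref{Th1}. Hence the terms of $F^{(2g)}(u)=\sum_n\mathcal R(n,g)\Omega(n,g)u^{2n}$ with $t$ outside a small fixed neighborhood of $t_u$ make an exponentially small relative contribution. Inside this neighborhood $v\asymp r\asymp g$, so $\mathcal R(n,g)/\Ga^*(r)=1+\mathcal O(1/g)$. The Laplace method for sums gives
\[
F^{(2g)}(u)=\frac1\chi\Big(\frac\chi{eA}\Big)^\chi\,\Theta\sqrt{\frac{2\pi}{|\mathcal H''|}}\,\big(1+\mathcal O(g^{-1})\big),
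\]
with all functions evaluated at $t_u$, locally uniformly in $u$. Finally,
\[
\Theta\sqrt{\frac{2\pi}{|\mathcal H''|}}=\frac{B\sqrt A}{3\sqrt3\,\pi\,\xi^{3/2}\sqrt{A'}}=\frac{(1-y^2)\sqrt A}{4\pi y^{5/2}},
\]
and $\chi^{\chi-1}e^{-\chi}=(2\pi)^{-1/2}\,\Ga(\chi-\frac12)(1+\mathcal O(\chi^{-1}))$. This proves \eqref{instanton}. \qed

\appendix

\section{Proof of Proposition \ref{renewal}}\label{App}

Put $G(\zeta)=\Psi(\zeta)-\xi^2\zeta^2/12$, so that $1-\sum_kp_{n,k}w^k=G(zw)$. Then
\[
V_l=z^l\,[\zeta^l]\,T(\zeta),\qquad T(\zeta)=\frac1{G(\zeta)}-\frac1{\mu_1(1-\zeta/z)},
\]
and the subtracted term is the polar part of $1/G$ at $\zeta=z$.

{\it Small $\xi$.} All $\ka_k$ are positive and their sum is $1$, so $\zeta=1$ is the only zero of $\Psi$ in the closed unit disk. At every other point of the unit circle, $\Psi$ is therefore a simple root of the cubic equation \eqref{Psi}, and it is analytic there. Since $1-\zeta^2=\Psi^2(3-2\Psi)$, near $\zeta=1$ the function $\Psi$ is analytic in $t=\sqrt{1-\zeta}$, with $\Psi=\sqrt{2/3}\,t+\mathcal O(t^2)$. Thus for some $\de>0$, $\Psi$ is analytic and nonzero in
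\[
\mathcal D=\{\zeta\ne1:\ |\zeta|\le1+\de,\ |\arg(1-\zeta)|\le3\pi/4\}.
\]

If $|\xi|\le\xi_0$ and $\xi_0$ is small, then by the Rouch\'e theorem $G$ has exactly one zero in a fixed small disk in the $t$ plane. This zero is $t_*=\sqrt{1-z}$. In the disk, $1/G=\mathsf b/(t-t_*)+\mathcal O(1)$ with $\mathsf b=\mathcal O(1)$, uniformly in $\xi$. The polar part with respect to $\zeta$ is $2\mathsf bt_*/(t^2-t_*^2)$, so
\[
T=\frac{\mathsf b}{t+t_*}+\mathcal O(1).
\]
In $\mathcal D$ we have $|\arg t|\le3\pi/8$. By \eqref{zero}, $|\arg t_*|\le\pi/8$ if $\xi_0$ and $\vp_0$ are small. Hence $|t+t_*|\ge|t|$. In the rest of $\mathcal D$ both terms of $T$ are bounded. Consequently $|T(\zeta)|\lesssim|1-\zeta|^{-1/2}$ in $\mathcal D$.

The transfer theorem of Flajolet and Odlyzko \cite[Theorem 1]{FO} now gives $|[\zeta^l]\,T|\lesssim(l+1)^{-1/2}$, with a constant that depends only on $\mathcal D$ and on the preceding bound. Since $|z|\le e^{-c\om}$, the estimate for $V_l$ follows.

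{\it The range $\xi_0\le|\xi|\le\Lambda$.} For real $\xi$, the numbers $p_{n,k}$ are all positive, sum to $1$, and decay exponentially. So $w=1$ is the only zero of $G(zw)$ in the closed unit disk, and it is simple. By compactness and the Rouch\'e theorem, the same holds in a disk $|w|\le1+c$ for all $|\arg\xi|\le\vp_0$, if $\vp_0$ is small. The Cauchy estimate gives $|V_l|\lesssim(1+c)^{-l}$, which implies the claim. \qed

\end{document}
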